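# Exact spiral ground states and an incomplete devil's staircase on the Rashba diagonal of the rotated ferromagnetic Heisenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly interacting spin-orbit coupled bosons on a square lattice are described by the rotated ferromagnetic Heisenberg model with two angles $(\alpha,\beta)$. Using a stripe ansatz, Sun and Ye proposed that its spirals form an incomplete devil's staircase for $\beta<\alpha$ and a complete one on the diagonal $\alpha=\beta$. We determine the classical ground states of the two-dimensional model, with no ansatz, for small $\alpha$ on every ray $\beta=\rho\alpha$, $0<\rho\le1$. All of them are coplanar spirals along a lattice axis. The commensurate phases in $(0,\alpha)$ have total length at most $Ce^{-c/\alpha}$. This proves incompleteness off the diagonal and disproves completeness on it. Outside the same exponentially small set, the phason is stiff in both lattice directions, so the spirals do not melt into Luttinger liquids at linear spin-wave order.

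## I. Introduction

Spin-orbit coupling frustrates a Mott insulator even on a bipartite lattice. For spinor bosons, the strong coupling limit is the rotated ferromagnetic Heisenberg model (RFHM), whose phase diagram contains stripes, spirals and vortex or skyrmion crystals [1–3].

Sun and Ye [4] organized the spirals by their winding number $W$. Their central proposal is that on the diagonal, for $0<\alpha<\alpha_{33}^-\approx0.295\pi$, $W$ is a Cantor function and the incommensurate phases have measure zero. They also argued that these phases melt into quasi-one-dimensional Luttinger liquids. The staircase was inferred by comparing classical trial states of short period.

In this work we solve the classical problem at weak spin-orbit coupling, in three steps.

(1) We add lattice divergences to the energy until each plaquette is minimized by a spiral, up to an exponentially small error. On the diagonal all spiral directions are degenerate at order $\alpha^2$, and we prove that order $\alpha^4$ selects the axes.

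(2) We remove the remaining error. This reduces the model exactly to a Frenkel–Kontorova chain, whether or not the chain is locked.

(3) We apply KAM theory along the ray to bound the total length of the locked intervals.

The Hamiltonian is
$$H=-J\sum_i\big[\mathbf S_i R(\hat x,2\alpha)\mathbf S_{i+\hat x}+\mathbf S_iR(\hat y,2\beta)\mathbf S_{i+\hat y}\big],\qquad J>0 .$$
Put $a=2\alpha$ and use unit spins $(S_1,S_2,S_3)\propto(S^y,-S^x,S^z)$. Up to a scale and a constant, a horizontal bond has energy
$$\epsilon_1=1-S_2S_2'-\cos a\,(S_1S_1'+S_3S_3')-\sin a\,(S_3S_1'-S_1S_3').\tag{1}$$
The vertical bond energy $\epsilon_2$ follows by $1\leftrightarrow2$ and $a\to\rho a$. Reflecting the $l$-th lattice axis together with $S_l$ is a symmetry. For $\rho=1$, so is exchanging the two axes together with $S_1,S_2$.

A *ground state* is a translation-invariant probability measure of least mean energy. This includes the translation-averaged limits of minimizers on growing tori. A *ground configuration* is a configuration in the support of a ground state.

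An *$x$-spiral* is a configuration $S_{(x,y)}=(\sin\theta_x,0,\cos\theta_x)$. Its winding number is $W=\lim\theta_x/2\pi x$, and its energy is that of the chain
$$L(\theta,\theta')=1-\cos(\theta'-\theta-a)+\sin^2\!\beta\,(\cos^2\theta+\cos^2\theta').\tag{2}$$
With $\langle\cdot\rangle_\theta$ the uniform average over $\theta$, define $\lambda$ and $\nu_0$ by
$$p(\theta)=\sqrt{\lambda+\rho^2\cos^2\theta},\qquad\langle p\rangle_\theta=1,\qquad\nu_0=\langle1/p\rangle_\theta^{-1}<1 .$$

**Theorem.** *Fix $0<\rho\le1$ and let $\beta=\rho\alpha$. There are $\alpha_0,c,C>0$ such that the following hold for $0<\alpha\le\alpha_0$.*

*(a) Every ground configuration is an $x$-spiral or, if $\rho=1$, the image of one under exchange of the axes. The ground energy equals that of the chain (2). All ground configurations have the same winding number $W=\nu_0\alpha/\pi+O(\alpha^3)$, and they are periodic when $W$ is rational.*

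*(b) There is a set $\mathcal K$ with $|(0,\alpha)\setminus\mathcal K|\le Ce^{-c/\alpha}$ on which $W$ is irrational. On $\mathcal K$ the ground spirals are exactly $\theta_x=\Theta(2\pi Wx+\psi)$, where $\Theta$ is an analytic circle diffeomorphism and $\psi$ is arbitrary.*

*(c) On $\mathcal K$ the phason has positive stiffness in both lattice directions. At spin $S$, the zero-point variance of the spin direction in linear spin-wave theory is at most $C(\alpha)/S$.*

Sections II and III treat the chain and the long-wavelength limit. Sections IV and V prove (a), Sec. VI proves (b), and Sec. VII proves (c). Section VIII compares with earlier work. Two technical proofs are in the appendices.

Throughout, $a$ is small and $c,C$ depend only on $\rho$. We write $X\lesssim Y$ for $X\le a^{-C}Y$. We write $\mu=e^{-c/a}$, where $c$ may be decreased finitely many times.

## II. The spiral of the chain up to an exponentially small error

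For a trial spiral $\theta_x=\Theta(\omega x+\psi)$, put $I(\psi)=\sin[\Theta(\psi)-\Theta(\psi-\omega)-a]$. Its residual force and its area are
$$\mathcal R=I(\psi+\omega)-I(\psi)+2\sin^2\!\beta\,\sin2\Theta(\psi),\qquad\mathcal A=\frac1{2\pi}\int_0^{2\pi}I\,\Theta'\,d\psi .$$
Let $\Theta_0$ solve $\nu_0\Theta_0'=p(\Theta_0)$ with $\Theta_0(0)=0$. Call a hull $\Theta$ with wave number $\omega=q$ *admissible* if $\Theta-\psi$ is odd, periodic and analytic on a fixed strip, and
$$\Theta=\Theta_0+O(a^2),\quad q=\nu_0a+O(a^3),\quad\mathcal R=O(\mu),\quad\mathcal A=0 .$$

**Lemma 1.** *Let $a\in[a_1,2a_1]$ with $a_1$ small, and let $\omega/a$ lie in a fixed small neighborhood of $\nu_0$. There are odd analytic hulls $\Theta_{a,\omega}$, with parameter derivatives $\lesssim1$, for which $\mathcal R$ and its first parameter derivatives are $O(\mu)$ on a fixed strip.*

*Their area is $\omega-q(a)$ times a function that is at least $c$ and has derivatives $\lesssim1$. Here $q'(a)=\nu_0+O(a^2)$, and $\Theta_{a,q(a)}$ is admissible.*

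The proof is in Appendix A. Given an admissible hull, define $U$ by $U(0)=0$ and $U'(\Theta(\psi))=\frac12[I(\psi)+I(\psi+q)]$. Since $I(-\psi)=I(\psi+q)$ and $\mathcal A=0$, $U$ is odd and periodic. Hence
$$U=G(\cos\theta)\sin\theta,\qquad G=aG_0+O(a^3),\qquad G_0(\cos\theta)\sin\theta=\int_0^\theta(p-1).$$
On the curve $(\Theta(\psi),\Theta(\psi+q))$, both partial derivatives of
$$L(\theta,\theta')-U(\theta')+U(\theta)\tag{3}$$
are values of $-\mathcal R/2$. So (3) is stationary and constant there, up to $O(\mu)$.

Finally we straighten the spiral. Write $S=\Psi(n)$, where $\Psi$ keeps the azimuth and sends the polar angle $\psi$ to $\Theta(\psi)$. This is a diffeomorphism of the sphere, and it is $O(a^2)$ from the map $\Psi_0$ defined by $\Theta_0$.

## III. A sum of squares in the long-wavelength limit

With lengths in units of $1/a$, the limiting energy density is
$$\mathcal E=\tfrac12|\nabla S|^2-(S_3\partial_1S_1-S_1\partial_1S_3)-\rho(S_3\partial_2S_2-S_2\partial_2S_3)+\tfrac12(1+\rho^2S_3^2-kS_2^2),$$
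where $k=1-\rho^2$. Put
$$s=\frac{2\rho}{1+\rho^2},\qquad h=\frac{\cos\theta+G_0}{p},\qquad g\sin^2\theta=\int_0^\theta h\sin\theta'\,d\theta' .$$
The function $h$ is odd in $S_3=\cos\theta$, so $g$ is smooth at both poles. With $\Omega_l=g\,(S_1\partial_lS_2-S_2\partial_lS_1)$, define
$$\mathcal W=\mathcal E-\tfrac{1-\lambda}2-\partial_1\big[G_0S_1-s\Omega_2\big]-\partial_2\big[(sG_0+(s-\rho)S_3)S_2+s\Omega_1\big].\tag{4}$$

Set $S=\Psi_0(N)$, where $N=(m,w)$ with $m\in\mathbb R^2$, and let $P_l=\partial_lN$. We extend $\mathcal W$ to a homogeneous quadratic polynomial in $(\tau,P)$ that equals (4) at $\tau=\nu_0$.

Let $\mathcal M$ be the set of spiral data
$$N=(\hat e\sin\psi,\cos\psi),\qquad P_l=\tau e_lT,\qquad T=\partial_\psi N .$$
Here $\hat e=(e_1,e_2)$ is any unit vector if $\rho=1$, and $\hat e=(1,0)$ if $\rho<1$. Let $\mathcal C\subset\mathcal M$ be the one or two circles on which $\hat e$ lies along an axis.

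Measure distances in the variables $(\tau N,P)$, and put
$$D=\operatorname{dist}(\cdot,\mathcal M),\qquad\delta=\min\{1,\operatorname{dist}(\cdot,\mathcal C)/\tau\},$$
$$r=(P_{13}+\tau m_1,\;P_{23}+\tau m_2,\;P_{11}+P_{22}-\tau w,\;P_{12}-P_{21}).$$

**Lemma 2.** *$\mathcal W$ vanishes on $\mathcal M$. If $\rho=1$, then $\mathcal W\ge c|r|^2$ and $|m|D\le C|r|$. If $\rho<1$, then $\mathcal W\ge cD^2$.*

*Proof.* Take $\tau=\nu_0$, and let $\theta,\varphi$ be the spherical angles of $S$. Resolve $(\partial_1,s\partial_2)$ into $\partial_\parallel$ and $\partial_\perp$, along and across $(\cos\varphi,\sin\varphi)$. Put
$$x=(\partial_\parallel\theta-p,\;\partial_\perp\theta,\;\sin\theta\,\partial_\parallel\varphi,\;\sin\theta\,\partial_\perp\varphi).$$
We have $\partial_1\Omega_2-\partial_2\Omega_1=h\,S\cdot(\partial_1S\times\partial_2S)$ and $2(s-\rho)=ks$. Substitution in (4) gives, with $Y=s\,\partial_2S_3/p$,
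$$2\mathcal W=2\mathcal W_0+(1-s^2)|\partial_2S|^2-k(S_2^2+2pS_2Y),$$
$$2\mathcal W_0=(1-h^2)(x_1^2+x_2^2)+(x_4+hx_1)^2+(x_3-hx_2)^2 .$$
These expressions vanish on $\mathcal M$.

To bound $h$, let $b=p(0)-1>0$ and $z=\cos\theta\in[0,1]$. The function $p$ is convex in $z$, and $\lambda<1$, so $p-1\le bz$. It also decreases on $[0,\pi/2]$ with mean one. Thus $0\le G_0\le b$, and
$$p^2(1-h^2)\ge p^2-(z+b)^2\ge(k+b)\sin^2\theta .\tag{5}$$
By symmetry the final bound also holds for $z<0$.

Let $x'$ be the analogue of $x$ for $N$, with $p$ replaced by $\tau$. Then $x=(\Theta_0'x_1',\Theta_0'x_2',\varsigma x_3',\varsigma x_4')$, where $\varsigma=\sin\Theta_0/\sin\psi$. At the poles $h=\pm1$ and $\varsigma=\Theta_0'$, so $h\Theta_0'/\varsigma=w+O(|m|^2)$. For $s=1$,
$$|r|^2=|m|^2(x_1'^2+x_2'^2)+(x_4'+wx_1')^2+(x_3'-wx_2')^2 .$$
With (5), this gives $\mathcal W_0\ge c|r|^2$ and $|r|\ge c|m||x'|\ge c|m|D$.

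For $\rho<1$, put $V=S_2+Y$. Since $\sin^2\theta\,(x_1^2+x_2^2)\ge p^2V^2$, (5) gives
$$2\mathcal W_0-k(S_2^2+2pS_2Y)\ge bV^2-2k(p-1)VY+k(2p-1)Y^2 .$$
This form is positive definite if $b(2p-1)>k(p-1)^2$. For $p\ge1$ that follows from $p-1\le b<1$. For $p<1$, Jensen's inequality gives $\lambda\ge1-\rho^2/2$, so $b\ge\rho^2/5$ and $1-p\le0.3\rho^2$. The left side is then at least $0.08\rho^2$, and the right side is at most $0.0225\rho^2$.

Strict positivity lets us retain a fraction of $\mathcal W_0$. Therefore $\mathcal W\ge c(|r|^2+\tau^2m_2^2+|P_2|^2)\ge cD^2$. ∎

## IV. The lattice energy and the selection of the spiral direction

### A. Ground configurations vary slowly

**Lemma 3.** *Neighboring spins in a ground configuration differ by at most $\eta=C|\log a|^{-1/4}$.*

*Proof.* A ground configuration is minimal under finite changes. Otherwise the same improvement would be available with positive probability in each of a sparse array of boxes, and the mean energy could be lowered.

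Vary $S_i$ along $\phi_i$ times the tangential projection of a fixed vector, where $\phi\ge0$ has finite support. Sum the second variations over three orthonormal vectors, as for harmonic maps [5]. The trace of the product of two tangential projections is $1+c_{ij}^2$, where $c_{ij}=S_i\cdot S_j$. Hence
$$0\le\sum_{\langle ij\rangle}\big[c_{ij}(\phi_i-\phi_j)^2-\phi_i\phi_j(1-c_{ij})^2\big]+Ca\sum_i\phi_i^2 .$$
Choose a logarithmic cutoff $\phi$ of radius $a^{-1/4}$ that equals one on the given bond. Then $(1-c_{ij})^2\le C/|\log a|$. ∎

### B. The plaquette density

Orient the bonds rightward and upward. For functions $\Phi^v$ and $\Phi^h$ of vertical and horizontal bonds, define on a plaquette
$$\operatorname{div}\Phi=\Phi^v_{\rm right}-\Phi^v_{\rm left}+\Phi^h_{\rm top}-\Phi^h_{\rm bottom}.$$
Its mean is zero in every translation-invariant measure. So the mean of
$$f=\tfrac12\sum_{\text{four bonds}}\epsilon-\operatorname{div}\Phi-E$$
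is the energy per site minus the constant $E$.

Parametrize the four straightened spins, indexed by $\sigma_1,\sigma_2=\pm1$, as
$$n_\sigma=X_\sigma+\sqrt{1-|X_\sigma|^2}\,N,\qquad X_\sigma=\tfrac12\sigma_1P_1+\tfrac12\sigma_2P_2+\tfrac14\sigma_1\sigma_2Z .$$
Here $N$ is their normalized sum, and $P_1,P_2,Z$ are tangent at $N$. Take $\tau=2\sin(q/2)$. Then $\mathcal C$, with $Z=0$, is exactly the set of plaquettes of the axis spirals with hull $\Theta$.

**Proposition 4.** *For an admissible hull there are $\Phi$ and $E$ such that $f=f^0+f^{\rm pin}$, with the following properties.*

- *Both terms respect the point symmetries.*
- *Through third order, the derivatives of $f^0$ are $\lesssim1$, while $f^{\rm pin}$ and its derivatives are $O(\mu)$. If $\mathcal R=0$, then $f^{\rm pin}=0$.*
- *$f^0$ vanishes on $\mathcal C$. On plaquettes with bonds at most $\eta$,*
$$f^0\ge ca^4\operatorname{dist}_{(S^2)^4}(\cdot,\mathcal C)^2 .\tag{6}$$

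The proof occupies the rest of this section. An overbar denotes the average over the two ends of a bond, and $\Delta$ denotes their difference. We start from a discretization of (4):
$$\Phi_1^v=\overline{GS_1}-s\bar g\,(S_1S_2'-S_2S_1'),$$
$$\Phi_1^h=\overline{[sG+a(s-\rho)S_3]S_2}+s\bar g\,(S_1S_2'-S_2S_1').$$
Choose $E$ so that $f$ vanishes at one point of $\mathcal C$.

Give $a,\tau,P$ weight one and $Z$ weight two. Taylor expansion yields
$$f=\mathcal W(N,P)+\tfrac14|d\Psi_0Z|^2+R .\tag{7}$$
The remainder $R$ is a finite sum of monomials in $(a,P,Z)$ of weight at least four and degree at least three. Their coefficients are smooth, uniformly in $a$. Three facts give this form.

- At second order, $Z$ enters only through the exchange term. The $g$ terms give $sh$ times the signed area of the quadrilateral, which does not depend on $Z$.
- Inverting the plaquette without acting on the spins sends $(P,Z)$ to $(-P,Z)$ and reverses exactly the terms that carry one factor of $a$. This excludes weight three.
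- All coefficients differ from their limits by relative order $a^2$.

Writing $\ell=\tau+|P|$, we therefore have
$$R=\tau^4R_0(N,P/\tau)+\tau^2R_1(N,P/\tau)\cdot Z+O(\eta|Z|^2),$$
$$|R|\le C(\ell^4+\ell^2|Z|+\eta|Z|^2).\tag{8}$$
The functions $R_0,R_1$ are uniformly smooth on bounded sets.

Next we make $\mathcal C$ stationary. On $x$-spiral plaquettes, $f+E$ equals (3). Reflection in $y$ then shows that the differential of $f$ on the $x$-circle is
$$A_1(\psi)\,dP_{22}+A_2(\psi)\,dZ_2+O(\mu).$$
By (8) and reflection in $x$, $A_1=O(a^3)$ is even in $\psi$ and $A_2=O(a^2)$ is odd. We cancel them by adding to $\Phi$ the function
$$\Phi_2^h=a\,b_1(\bar w)|\Delta n|^2\bar m_2+a^2b_2(\bar w)\bar m_1\Delta m_2 .$$
Here $b_1=A_1/(a\tau^2)$ and $b_2=A_2/(a^2\cos\frac q2\sin\psi)$ at $\bar w=\cos\frac q2\cos\psi$. These are even analytic functions of $\psi$, so they extend to uniformly smooth functions of $\bar w\in[-1,1]$.

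From now on, each bond function is accompanied by its image under exchange of the axes. The image of $\Phi_2^h$ vanishes to second order on the $x$-circle, and (7) and (8) are unchanged in form.

The value and differential of $f$ on $\mathcal C$ are now $O(\mu)$. Let $f^{\rm pin}$ be a symmetric cutoff of the first-order Taylor polynomial of $f$ normal to $\mathcal C$. Then $f^0=f-f^{\rm pin}$ satisfies (7) and (8), and its $R_0$, $\nabla R_0$ and $R_1$ vanish on $\mathcal C$.

This finishes the case $\rho<1$. There $\mathcal M=\mathcal C$, and
$$|R|\le C(\ell^2D^2+\ell D|Z|+\eta|Z|^2).$$
For $D\le\tau$ this is Taylor's theorem, and for $D>\tau$ it follows from $\ell\le CD$. Lemma 2 gives $f^0\ge c(D^2+|Z|^2)$, which implies (6).

### C. Selection of the axes on the diagonal

Let $\rho=1$. On $\mathcal M$ put $\hat e=(\cos\varphi,\sin\varphi)$, $t=e_1^2e_2^2$ and $Q=P_1\cdot P_2=\tau^2e_1e_2$.

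Rotate spin space so that $\hat e$ is its first axis. Each $P_l$ then contributes one factor $\cos\varphi$ or $\sin\varphi$. So does each explicit spin component along a lattice axis, and such a component always comes with a factor $a$. At weight four, $R_0$ is therefore a trigonometric polynomial in $\varphi$ of degree at most four, and $R_1$ has degree at most two.

Square symmetry leaves only $1$ and $t$ in $R_0$. In $R_1$ it leaves only $\sin2\varphi\,T$ and $\cos2\varphi\,\hat e^\perp$. The identification $(\psi,\hat e)\sim(-\psi,-\hat e)$ makes the coefficient of $t$ even in $\psi$ and that of $T$ odd. Note also that $Z_3=-\sin\psi\;T\cdot Z$. Using the vanishing on $\mathcal C$, we obtain on $\mathcal M$
$$\tau^4R_0=[F(w)+O(\tau)]\,Q^2,\qquad\tau^2R_1\cdot Z=A(w)QZ_3+O(\tau|Q||Z|),\tag{9}$$
with $F$ and $A$ uniformly smooth.

Let $F_*$ be the mean of $F(\cos\psi)$. Define $B(\cos\psi)\sin\psi=\int_0^\psi(F-F_*)$ and $\tau'=2\tan(q/2)$. On a vertical bond put $\hat Q=\tau(\bar w\Delta m_1-\bar m_1\Delta w)$, and add to $\Phi$ the function
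$$\Phi_3^v=\tau^{-1}B(\bar w)\,\bar m_1\hat Q^2+(\tfrac12A+B)(\bar w)\,\hat Q\,(\Delta w+\tau'\bar m_2).$$
It vanishes to second order on the bonds of $\mathcal C$, because $\hat Q$ and $\Delta w+\tau'\bar m_2$ both vanish there.

At leading weight, "right minus left" is the derivation $\bar n\mapsto P_1$, $\Delta n\mapsto Z-QN$. To this order, on $\mathcal M$, we have $\hat Q=Q$ and $\Delta w+\tau'\bar m_2=0$. The derivation sends these two quantities to $\tau(wZ_1-m_1Z_3)$ and $Z_3$. Adding the horizontal bonds and using $N\cdot Z=0$, the weight-four part of $\operatorname{div}\Phi_3$ on $\mathcal M$ is
$$Q^2\partial_\psi(B\sin\psi)-2BQZ_3+(A+2B)QZ_3=(F-F_*)Q^2+AQZ_3 .$$
Thus (9) now holds with $F$ replaced by $F_*$ and $A$ by zero.

To find the sign of $F_*$, test $f$ on the lattice spiral $n=(\hat e\sin\psi,\cos\psi)$, where $\psi=q\,\hat e\cdot(x,y)+\psi_0$ and $\psi_0$ is uniform. Its plaquettes have $Z=0$ and $D=O(\tau^3)$. Its energy therefore exceeds that of the axis spiral by $F_*\tau^4t+O(a^5)$.

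We can also expand (1) directly. Terms of degree zero or two in $e_l$ sum to an expression independent of $\hat e$. The remaining terms of order $a^4$ are
$$a^4(e_1^4+e_2^4)\Big\langle-\tfrac1{24}(p^4+\theta''^2)-\tfrac14p^2\cos^2\theta+\tfrac16p^3\Big\rangle .$$
The average is along the profile $\theta'=p(\theta)$, so $\langle X\rangle=\nu_0\langle X/p\rangle_\theta$. Since $e_1^4+e_2^4=1-2t$, we get $F_*=\kappa/\nu_0^4+O(a)$, where
$$\frac\kappa{\nu_0}\ge\Big\langle\frac{p^3}{12}+\frac{p\cos^2\theta}2-\frac{p^2}3\Big\rangle_\theta=\frac1{12}\big\langle(p-1)^2(4+7p)\big\rangle_\theta>0 .\tag{10}$$
The equality uses $\langle p\rangle_\theta=1$ and $\langle(p-1)\cos^2\theta\rangle_\theta=\langle(p-1)p^2\rangle_\theta$. So the lattice favors its axes.

For $D\le\tau$, expand about a nearest point of $\mathcal M$. At that point $R_0\ge ct$, $|\nabla R_0|\le C\sqrt t$ and $|R_1|\le C\tau\sqrt t$. Also $\delta^2\le C(t+D^2/\tau^2)$. For $D>\tau$, use (8) and $\ell\le CD$. In both cases, Young's inequality and Lemma 2 give
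$$f^0\ge c\,(|r|^2+|Z|^2+\tau^4\delta^2)-C_1\ell^2D^2 .\tag{11}$$

Near the poles $m=0$, $r$ does not control $D$, so one more divergence is needed. Put $\Gamma=|r|^2+|Z|^2+\tau^4\delta^2+\ell^2D^2$.

**Lemma 5.** *There is a symmetric bond function $\Phi_4$, with derivatives $\lesssim1$ and vanishing to second order on the bonds of $\mathcal C$, such that $\operatorname{div}\Phi_4\ge c\ell^2D^2-C\eta\Gamma$.*

The proof is in Appendix B. Add $\Lambda\operatorname{div}\Phi_4$ to $f$, with $\Lambda$ a large constant. For small $a$, (11) becomes $f^0\ge c\Gamma$. This implies (6) and proves Proposition 4. ∎

## V. Exact reduction to the Frenkel–Kontorova chain

The term $f^{\rm pin}$ can lock the spiral. We now show that it cannot make the spiral noncoplanar or dependent on $y$.

Near the $x$-circle write $n=(\sqrt{1-v^2}\sin\chi,\,v,\,\sqrt{1-v^2}\cos\chi)$. Let $\psi$ and $\psi'$ be the means of $\chi$ on the left and right bonds. Let $\mathbf y$ collect the two vertical differences of $\chi$ and the four values of $v$. Then $\mathbf y=0$ describes $x$-spirals.

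By Proposition 4, there is a tube of radius $a^C$ around the circle in which $f(\psi,\psi',\mathbf y)$ is uniformly convex in $(\psi',\mathbf y)$, with modulus $ca^4$.

### A. A circle map for the minimizers of the chain

Put $\mathcal L(\psi,\psi')=f(\psi,\psi',0)$ in the tube. Extend it continuously and periodically so that it stays above a power of $a$ outside. In the tube, $\mathcal L\ge ca^4(\psi'-\psi-q)^2-\mu$.

Fix $\mu$ from here on, and let $\mu_1=\mu^{1/5}$. For steps within $3\mu_1$ of $q$, the Hessian of $\mathcal L$ is
$$\varkappa\,(\xi'-\xi)^2+\text{error},\qquad1\lesssim\varkappa\lesssim1,\quad|\text{error}|\lesssim\mu_1(\xi^2+\xi'^2).\tag{12}$$

For a continuous cost on a circle there are a constant $\mathcal L_*$ and a continuous periodic function $u$ with [6,7]
$$u(\psi')+\mathcal L_*=\min_\psi\,[u(\psi)+\mathcal L(\psi,\psi')].\tag{13}$$
The constant is the minimum mean cost of a stationary chain, so $|\mathcal L_*|\le\mu$.

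Joining any two points by about $\mu^{-1/2}$ equal steps shows that $u$ has oscillation $\lesssim\mu^{1/2}$. We normalize $u(0)=0$. Every minimizing step in (13) is then within $\mu_1$ of $q$.

Follow these minimizers backward for $\lfloor\mu_1^{-1/2}\rfloor$ steps, and spread a displacement $\pm\xi$ of the endpoint linearly over them. By (12),
$$u(\psi+\xi)+u(\psi-\xi)-2u(\psi)\lesssim\mu_1^{1/2}\xi^2\tag{14}$$
for small $\xi$. Thus $u$ is semiconcave with an exponentially small constant.

Following Bernard's regularization idea [8,7], we now evolve in the opposite direction:
$$u_M(\psi)=\max_{\psi_0=\psi,\ \psi_1,\dots,\psi_M}\Big[u(\psi_M)-\sum_{j=1}^M\big(\mathcal L(\psi_{j-1},\psi_j)-\mathcal L_*\big)\Big].\tag{15}$$
Equation (13) gives $u_1\le u$, and hence $u_M\le u_{M-1}$. Take $M=\lfloor\mu_1^{-1/4}\rfloor$. Comparison with constant steps $q$ shows that $|u_M|\lesssim\mu^{1/2}$ and that all optimizing steps are within $\mu_1$ of $q$. The same holds for $M-1$.

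For a variation $\xi$, put $\mathsf E=\sum_j(\xi_j-\xi_{j-1})^2$, so that $\xi_j^2\le2\xi_0^2+2M\mathsf E$. The errors allowed by (12) and (14) total
$$\lesssim\mu_1^{1/4}\mathsf E+\mu_1^{1/2}\xi_0^2 .\tag{16}$$
At fixed $\psi_0$, the bracket in (15) is therefore strictly concave on this range of steps. Its optimizer is unique, and we write $\psi_1=\mathcal T\psi$.

Let $\xi$ be the difference of the optimizers from two nearby starting points. Subtract their stationarity conditions, using supergradients of $u$ at the endpoint, and test with $\xi_j-\xi_0(1-j/M)$. This gives
$$\mathsf E\lesssim|\xi_0|(\mathsf E/M)^{1/2}+\mu_1^{1/4}\mathsf E+\mu_1^{1/2}\xi_0^2,$$
so $\mathsf E\lesssim\xi_0^2/M$. Hence $\mathcal T\psi-\psi-q$ is exponentially small and has an exponentially small Lipschitz constant. In particular, $\mathcal T$ is a circle homeomorphism.

### B. Exclusion of transverse distortions

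In (15), replace the first cost by $f(\psi,\psi_1,\mathbf y)$. By (16), minus the bracket is convex in $(\psi_1,\dots,\psi_M,\mathbf y)$, with modulus $ca^4$ in $(\psi_1,\mathbf y)$. Expand about its minimizer at $\mathbf y=0$, minimize over $\psi_2,\dots,\psi_M$, and use $u_M\le u_{M-1}$. Throughout the tube,
$$f-\mathcal L_*+u_M(\psi)-u_M(\psi')\ge\mathsf A(\psi)\cdot\mathbf y+ca^4\big(|\psi'-\mathcal T\psi|^2+|\mathbf y|^2\big),\tag{17}$$
where $\mathsf A(\psi)=\partial_{\mathbf y}f(\psi,\mathcal T\psi,0)$.

Since $\partial_{\mathbf y}f^0(\psi,\psi+q,0)=0$, both $\mathsf A$ and its Lipschitz constant are exponentially small. Reflection in $y$ gives
$$\mathsf A\cdot\mathbf y=\mathsf A_1\Delta v_{\rm left}+\mathsf A_2\Delta v_{\rm right}.$$
Define
$$\Phi_5^v=u_M(\bar\chi),\qquad\Phi_5^h=\mathsf A_1(\chi_{\rm left})v_{\rm left}+\mathsf A_2(\chi_{\rm left})v_{\rm right}.$$
The top-minus-bottom difference of $\Phi_5^h$ equals $\mathsf A\cdot\mathbf y+O(\operatorname{Lip}\mathsf A\,|\mathbf y|^2)$. This error is absorbed by (17).

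Cut off $\Phi_5$ at distance $ca$ from the corresponding bonds of the $x$-circle. For $\rho=1$, add its image under exchange of the axes. The two pieces do not interfere, because a bond of given orientation has $|\Delta n|=\tau$ in one spiral and $\Delta n=0$ in the other.

Put $\tilde f=f-\mathcal L_*-\operatorname{div}\Phi_5$. In the tube, and likewise in its image when $\rho=1$,
$$\tilde f\ge ca^4(|\psi'-\mathcal T\psi|^2+|\mathbf y|^2).$$
On all other plaquettes allowed by Lemma 3, $\tilde f>0$. Indeed, the bound (6) is a power of $a$ there, and all corrections are exponentially small.

A minimizing stationary chain gives a spiral on which $\tilde f$ has mean zero. So $\tilde f$ vanishes on every plaquette of every ground configuration. Adjacent plaquettes share a bond and must lie in the same tube. The whole configuration is therefore an axis spiral with $\psi_{x+1}=\mathcal T\psi_x$.

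All orbits of a circle homeomorphism have the same rotation number. Here it is $2\pi W=q+O(\mu_1)$. If $W$ is rational, the invariant measures are supported on periodic points. This proves part (a). ∎

## VI. Irrational winding numbers and incompleteness of the staircase

Equilibria of (2) with small steps are orbits of the exact symplectic twist map
$$\mathcal F_a(\theta,I)=(\theta+a+\arcsin I',\,I'),\qquad I'=I-2\sin^2\!\beta\,\sin2\theta .$$
We use the following a posteriori KAM theorem [9,10].

> Let $\mathcal F$ be an analytic exact symplectic annulus map homotopic to the identity. Suppose $|j\omega/2\pi-l|\ge\gamma/j^2$ for all integers $j\ne0$ and $l$. Let $K$ be a rotational embedded circle, analytic on a strip, with nonzero mean torsion. If $\varepsilon=\|\mathcal F\circ K-K(\cdot+\omega)\|\le\gamma^4/C$, then there is an exact solution within $C\varepsilon/\gamma^2$ of $K$ on a strip of half the width. The constant depends only on the analyticity domains and on bounds for $\mathcal F$, $K'$, $(K'^TK')^{-1}$ and the inverse mean torsion.

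Take $a\in[a_1,2a_1]$ and the circles $K^0_{a,\omega}=(\Theta_{a,\omega},I)$ of Lemma 1. Their torsion has magnitude $\Theta'^{-2}+O(a)$, so the constants are uniform. Set $\gamma=\mu^{1/8}$, with $\mu$ evaluated at $2a_1$. For every Diophantine $\omega$ we obtain an invariant circle $K^0_{a,\omega}+\Xi$ with $\|\Xi\|\le C\mu^{3/4}$.

Two such invariant graphs with the same $a$ and $\omega$ coincide. If they were disjoint, the twist would separate their rotation numbers. If they meet, they share a dense orbit.

We also need the dependence on parameters. At another pair $(a',\omega')$ with $\omega'$ Diophantine, the trial circle $K^0_{a',\omega'}+\Xi$ has error $\lesssim\mu^{3/4}(|a-a'|+|\omega-\omega'|)$. Apply the KAM theorem again and use uniqueness. It follows that the true area differs from that of $K^0$ by a function whose size and Lipschitz constant are $\lesssim\mu^{1/2}$. Extend this function to all $\omega$ with the same bounds.

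By Lemma 1, the equation $\mathcal A=0$ then has a solution $\omega(a)$, and $\omega(a)-q(a)$ is exponentially small in Lipschitz norm. Hence
$$|\omega(a)-\omega(a')|\ge\tfrac12\nu_0|a-a'| .$$
The non-Diophantine frequencies have total length $O(\gamma)$. So $\omega(a)$ is Diophantine outside a subset of $[a_1,2a_1]$ of length $O(\gamma)$. Let $\mathcal K$ be the set of good $\alpha$, taken over all dyadic intervals. Summing gives $|(0,\alpha)\setminus\mathcal K|\le Ce^{-c/\alpha}$.

For $\alpha\in\mathcal K$, normalize the exact hull by $\Theta(0)=0$. The function $-\Theta(-\psi)$ solves the same equation, so uniqueness makes $\Theta$ odd. It is thus admissible with $\mathcal R=0$. Proposition 4 applies with $f^{\rm pin}=0$, and the ground configurations are exactly those whose plaquettes lie in $\mathcal C$. This proves part (b). ∎

## VII. The phason and its zero-point fluctuations

Let $\alpha\in\mathcal K$, and let $\chi_i,v_i$ now denote deviations from a ground spiral. A finite change of the spins costs exactly $\sum f^0$. By (6), and because $f^0$ vanishes to second order on $\mathcal C$, the Hessian $\mathsf H$ satisfies
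$$c(\alpha)\,\mathsf H_0\le\mathsf H\le C(\alpha)\,\mathsf H_0,\qquad\mathsf H_0=\sum_{\langle ij\rangle}(\chi_i-\chi_j)^2+\sum_iv_i^2 .\tag{18}$$
The sum runs over bonds in both directions, which proves the stiffness statement.

Multiply $v_i$ by $\Theta'\sin\Theta/\sin\psi$, which is bounded above and below. This preserves the form of (18) and makes $(\chi_i,v_i)$ canonical, with commutator $\pm i/S$.

Add a small multiple of the identity to both forms as an infrared regulator. The harmonic ground state has covariance
$$\frac1{2S}\,\mathsf H^{-1}\#\,(\mathsf J^T\mathsf H\mathsf J),$$
where $\mathsf J$ is the symplectic matrix and $\#$ is the operator geometric mean. This mean is monotone in both arguments [11]. By (18), the covariance is at most a constant times that of $\mathsf H_0$. Uniformly in the regulator,
$$\langle\chi_i^2\rangle+\langle v_i^2\rangle\le\frac{C(\alpha)}S\int_{[-\pi,\pi]^2}\frac{d^2\mathbf k}{|\mathbf k|}<\infty .$$
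This proves part (c). ∎

## VIII. Contrast with previous works

*1. The staircase of Sun and Ye.* The chain (2) is the stripe ansatz of Ref. [4], and part (a) shows that it is exact at weak coupling. Part (b) confirms their incomplete staircase on every ray with $\rho<1$. On the diagonal it refutes completeness, since the incommensurate phases have density one at the origin.

For large $N$, the plateau $W=1/N$ has width at most $Ce^{-cN}$. It does not contain $\alpha=\pi/N$, because $\nu_0<1$.

The Luttinger liquid argument of Ref. [4] keeps only phase fluctuations that are uniform in $x$. Equation (18) includes the modes that vary slowly in $x$, and these remove the infrared divergence. The later paper [12] concerns the other end of the diagonal.

*2. Earlier studies of the spin model.* Spirals were proposed or found numerically in Refs. [1–3]. Radić et al. [2] reported both commensurate and incommensurate ones. These works neither prove global minimality nor estimate the measure of the locked set.

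*3. Frenkel–Kontorova chains.* The link between KAM circles and incomplete staircases goes back to Aubry [13]. Shi and Xue [14] proved that, for a fixed twist map, a positive-measure set of KAM circles makes the staircase in the chemical potential incomplete. Here the map varies along the ray. More importantly, the chain must first be shown to govern a two-dimensional system of three-component spins.

*4. Continuum chiral magnets.* The profile $\Theta_0$ is the known flat spiral [15,16]. Adding a divergence and a weighted topological density, as in (4), is a calibration of the kind recently used for single skyrmions [17–19]. In this paper it is only the starting point. It cannot select a direction on the diagonal or detect locking, and Secs. IV–VI address those lattice effects.

## IX. Conclusions and discussions

Near the origin of every ray $\beta=\rho\alpha$ with $0<\rho\le1$, the classical RFHM has only coplanar axis spirals as ground states. They are analytic and incommensurate outside an exponentially small set of couplings. The extra symmetry of the diagonal doubles the family of ground states, but it does not complete the staircase.

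We have not computed $\alpha_0$, and we do not claim that it is uniform in $\rho$. The bound on the locked set does not show that every rational has a plateau of positive width. It also does not exclude wide plateaus near $\alpha=\pi/4$. Part (c) is a statement at harmonic order, and long-range order of the full quantum model at fixed $S$ is not proved here.

## Appendix A: The approximate hull (proof of Lemma 1)

Write $\Theta=\psi+\vartheta$ and $\nu=\omega/a$. Let $\mathcal D$ multiply the $j$-th Fourier mode by $(2i/a)\sin(ja\nu/2)$. Then
$$a^{-2}\mathcal R=\mathcal D\Big[\frac{\sin\big(a(\nu+\mathcal D\vartheta-1)\big)}a\Big]+\frac{2\sin^2(\rho a/2)}{a^2}\sin2\Theta .\tag{A1}$$

At $a=0$ the equation is $\nu^2\Theta''+\frac12\rho^2\sin2\Theta=0$. It has odd analytic solutions $\Theta^\nu$ given by
$$\nu\Theta'=p_{\lambda'}(\Theta)=\sqrt{\lambda'+\rho^2\cos^2\Theta},\qquad\nu=\langle1/p_{\lambda'}\rangle_\theta^{-1}.$$
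Both $\nu$ and $\langle p_{\lambda'}\rangle_\theta$ have positive derivative in $\lambda'$.

The linearized operator $\nu^2\partial^2+\rho^2\cos2\Theta^\nu$ annihilates the positive even function $(\Theta^\nu)'$. Its periodic kernel is therefore one-dimensional, and it is invertible on odd functions.

Replace the multiplier of $\mathcal D$ by $i\nu j$ for $|j|>c_0/a_1$, where $c_0$ is a small constant. Regard (A1) as a map between odd functions with norms
$$\sum_j|\vartheta_j|(1+|j|)^2e^{\sigma|j|}\qquad\text{and}\qquad\sum_j|\vartheta_j|e^{\sigma|j|},$$
with $\sigma>0$ small and fixed.

For complex $|a|<4a_1$ and complex $\nu$ near $\nu_0$, the modified map is within $O(c_0^2+a_1^2)$ of the $a=0$ map, in $C^1$ on bounded sets. Its value at $\Theta^\nu$ is $O(|a|^2)$. The contraction principle gives a zero $\Theta^\nu+O(a^2)$ that is analytic in $(a,\nu)$.

Restoring the true multiplier affects only the modes $|j|>c_0/a_1$. On a narrower strip the residual is therefore $O(e^{-c/a_1})$. Cauchy estimates give the bounds on the parameter derivatives.

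Finally, $\mathcal A/a=\langle p_{\lambda'}\rangle_\theta-1+O(a^2)$, because the term of order $a$ is a multiple of $\int\Theta'\Theta''=0$. This function has positive $\nu$-derivative and a simple zero $\nu(a)=\nu_0+O(a^2)$. Taking $q(a)=a\nu(a)$ completes the proof. ∎

## Appendix B: The estimate at the poles (proof of Lemma 5)

On a vertical bond put $\Phi_4^v=K\mathcal J^2$, where
$$K=\bar m_1(\tau\bar w-\Delta m_2)+\bar m_2\Delta m_1,\qquad\mathcal J=\frac{|\Delta n|^2-\tau'(\bar w\Delta m_2-\bar m_2\Delta w)}{(\tau^2+|\Delta n|^2)^{1/2}} .$$
The function $\mathcal J$ vanishes on the vertical bonds of both axis spirals. If $|Z|>\ell$, then $\operatorname{div}\Phi_4$ and $\ell^2D^2$ are both $O(|Z|^3)$, and the lemma holds. Assume from now on that $|Z|\le\ell$.

**Expansion of the divergence.** Let $\mathcal J_2$ be $\mathcal J$ with $(\bar n,\Delta n,\tau')$ replaced by $(N,P_2,\tau)$. Let $\mathcal J_1$ be its image under exchange of the axes. Both vanish on $\mathcal M$ and are uniformly Lipschitz in $(\tau N,P)$, so $|\mathcal J_l|\le CD$.

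On the right and left bonds,
$$\mathcal J_\pm=\mathcal J_2+O(\Upsilon),\qquad\Upsilon=|Z|+\ell^2\delta,\qquad\Upsilon^2\le C\Gamma .$$
For $D>\tau$ this follows from the Lipschitz bound. For $D\le\tau$ and $Z=0$, the difference is $\tau^2$ times a uniformly smooth function of $(N,P/\tau)$ that vanishes on $\mathcal C$. The dependence on $Z$ is again Lipschitz.

Since $(\tau w-P_{22},P_{21})=(P_{11},P_{12})+O(|r|)$, we also have
$$K_\pm=O\big(\ell(|m|+\ell)\big),$$
$$K_+-K_-=P_{11}^2+P_{12}^2+O\big(\ell|r|+\ell^3+|m|(\ell^2+|Z|)\big).$$
Use $D\le C\ell$ and $|m|D\le C|r|$. Every error term in $K_+\mathcal J_+^2-K_-\mathcal J_-^2$ is then $O(\ell\Gamma)$, so
$$\operatorname{div}\Phi_4=(P_{11}^2+P_{12}^2)\mathcal J_2^2+(P_{21}^2+P_{22}^2)\mathcal J_1^2+O(\ell\Gamma).\tag{B1}$$

**Lower bound.** Fix a small $c_0>0$. If $|r|\ge c_0D$, then $\ell^2D^2=O(\ell^2\Gamma)$, and (B1) proves the lemma.

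Suppose instead that $|r|<c_0D$. Then $|m|\le Cc_0$. The matrix $\mathsf P=(P_{ll'})_{l,l'\le2}$ has norm at least $c\ell$. Up to $O(|r|)$, it is symmetric and has trace $\tau w$. Hence, for some unit vector $\hat e$,
$$\mathsf P=\tau w\,\hat e\otimes\hat e+O(\varrho),\qquad\varrho=|r|+|\det\mathsf P|/\ell .$$

Tangency of $P_l$ gives $\mathsf Pm=\tau wm+O(|r|)$, so $\tau|m-(\hat e\cdot m)\hat e|=O(\varrho)$. Projecting $N$ onto the meridian through $\hat e$ shows that $D\le C\varrho$. For small $c_0$, this gives $|\det\mathsf P|\ge c\ell D$.

The numerators of $\mathcal J_1$ and $\mathcal J_2$ both equal $-\det\mathsf P+O(\ell|r|)$. Thus $|\mathcal J_l|\ge cD$, and the first two terms of (B1) sum to at least $c\ell^2D^2$. ∎
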